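\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Bounded densities and Lyapunov exponents]{Bounded densities and Lyapunov exponents on the 3-torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micena and Tahzibi proved that a conservative partially hyperbolic diffeomorphism of $\T^3$ has the Lyapunov exponents of its linearization if its stable and unstable foliations have uniformly bounded densities. We give a short proof which uses neither the product formula for the densities nor the asymptotic directions of the leaves. It applies to $C^1$ diffeomorphisms and gives the equality at every point.
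\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rigidity theorem of Micena and Tahzibi \cite{MT}, which turns a uniform bound on the disintegration of volume along invariant foliations into an equality of Lyapunov exponents. We show that, under this bound, the derivative along a leaf grows like the orbit of some vector under the linearization. In dimension three there is no need to know which vector it is, because conservation of volume and the order of the exponents do the rest.

Throughout, $m$ is a smooth volume on $\T^3=\R^3/\Z^3$ and $f$ is a $C^1$ diffeomorphism which is \emph{conservative}, that is, $f_*m=m$. Lengths are Euclidean. We say that $f$ is (absolutely) \emph{partially hyperbolic} if $T\T^3=E^s\oplus E^c\oplus E^u$ for three continuous $Df$-invariant line bundles, and the functions
$$J^\sigma_n(x)=\|Df^n(x)|_{E^\sigma(x)}\|,\qquad \sigma\in\{s,c,u\},\quad n\ge 0,$$
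satisfy
\begin{equation}\label{ph}
J^s_n\le C\nu^n,\qquad C^{-1}\mu_-^n\le J^c_n\le C\mu_+^n,\qquad C^{-1}\gamma^n\le J^u_n
\end{equation}
for some constants $C\geq 1$ and $0<\nu<\mu_-\le 1\le\mu_+<\gamma$. The bundles $E^s$ and $E^u$ are tangent to invariant continuous foliations $\F^s$ and $\F^u$, whose leaves are complete $C^1$ lines \cite{HPS}. On $\T^3$ there is also an invariant foliation $\F^c$ tangent to $E^c$ \cite{BBI}. We write $\F^\sigma_x$ for the leaf through $x$.

\subsection{Regularity of foliations}

Let $\F$ be one of these foliations and let $D$ be the open unit disc of $\R^2$.

\begin{definition}[Foliated box]
A foliated box is an open set $B=\phi(D\times(0,1))$, where $\phi:\overline D\times[0,1]\to\T^3$ is a topological embedding which sends each segment $\{w\}\times[0,1]$ into a leaf. Its plaques are the arcs $P=\phi(\{w\}\times(0,1))$.
\end{definition}

The lengths $|P|$ of the plaques of a box are bounded away from zero, so these are long foliated boxes in the terminology of \cite{MT}. We use the standard fact that \emph{any two points of a leaf lie in a common plaque of some box}. To obtain the box, take a compact arc of the leaf with both points in its interior, and slide a small transverse disc along the leaves at unit speed from one end of the arc to the other. The resulting map is locally injective and is injective on the arc, so it is an embedding when the disc is small enough.

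By Rokhlin's theorem \cite{R}, the normalized restriction of $m$ to a box has an essentially unique disintegration into probabilities $m_P$ on the plaques. Let $Leb_P$ denote arc length on $P$ divided by $|P|$.

\begin{definition}[Uniform bounded density, \cite{MT}]
The foliation $\F$ has the U.B.D. property if there is $K>1$ such that, in every foliated box, almost every plaque $P$ satisfies
$$m_P=\rho_P\,Leb_P\qquad\text{with}\qquad K^{-1}\le\rho_P\le K.$$
\end{definition}

A different Riemannian metric would only change the value of $K$.

The \emph{Lyapunov exponents} of $f$ at $x$ are
$$\lambda^\sigma(f,x)=\lim_{n\to+\infty}\frac1n\log J_n^\sigma(x),$$
when these limits exist. The \emph{linearization} of $f$ is the matrix $A\in GL(3,\Z)$ by which $f$ acts on $\pi_1(\T^3)$. Its exponents $\lambda^s_A\le\lambda^c_A\le\lambda^u_A$ are the logarithms of the moduli of its eigenvalues, listed with multiplicity. Their sum is $\log|\det A|=0$.

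\section{Statement of Results}

The following is the main theorem of Micena and Tahzibi \cite[Theorem 2.1]{MT}. They state it for $C^2$ diffeomorphisms and almost every point.

\begin{theorem}\label{main}
Let $f$ be a conservative partially hyperbolic $C^1$ diffeomorphism of $\T^3$ with linearization $A$. If $\F^s$ and $\F^u$ have the U.B.D. property, then at every $x\in\T^3$ the three exponents exist and
$$\lambda^\sigma(f,x)=\lambda^\sigma_A,\qquad\sigma\in\{s,c,u\}.$$
\end{theorem}

The proof in \cite{MT} is an argument by contradiction resting on three results:
\begin{enumerate}
\item the infinite product formula of Pesin--Sinai \cite{PS} and Ledrappier \cite{L} for the densities $\rho_P$;
\item Hammerlindl's theorem \cite{H} that long chords of $\F^\sigma$ align with the corresponding eigendirection of $A$;
\item the quasi-isometry of $\F^s$ and $\F^u$, due to Brin, Burago and Ivanov \cite{BBI}.
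\end{enumerate}
We replace (1) by a change of variables in a single box, and (2) by compactness of the unit sphere and a count of eigenvalues. We do not even need to know beforehand that $A$ is partially hyperbolic. We keep (3), which is stated below as Theorem \ref{qi}. It is a geometric fact about all partially hyperbolic diffeomorphisms of $\T^3$, including those of \cite{SW}, whose exponents differ from the linear ones.

The same tools give the variants in \cite[Remark 2.2 and Theorem 2.6]{MT}. In that paper the central foliation requires a separate construction of partitions into long plaques, which is not needed here.

\begin{theorem}\label{single}
Let $f$ be a conservative partially hyperbolic $C^1$ diffeomorphism of $\T^3$ and fix $\sigma\in\{s,c,u\}$. If $\F^\sigma$ has the U.B.D. property, then $\lambda^\sigma(f,x)=\lambda^\sigma_A$ for every $x\in\T^3$.
\end{theorem}

\begin{corollary}\label{circles}
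For such an $f$, if $\F^c$ has the U.B.D. property and $\lambda^c(f,x)=0$ at some point, then every central leaf is a circle.
\end{corollary}

Our two steps have antecedents. Combining the U.B.D. property with the transport of conditional measures by the dynamics appears in the work of Var\~ao \cite{V} on central foliations of derived from Anosov maps, and in that of Cantarino and Var\~ao \cite{CV} on Anosov endomorphisms of $\T^2$. Those authors go on to construct leafwise measures which scale by an eigenvalue of $A$, and in their settings they also reach conclusions at every point. The limit of normalized chords in Proposition \ref{vector} is in the spirit of Schwartzman's asymptotic cycles \cite{S} and of the homological approach of Saghin and Xia \cite{SX}. The observation that $f^n-A^n$ is negligible on long chords is taken from \cite{H} and \cite{MT}. For further rigidity results under bounded densities, with minimality assumptions on the foliations, see \cite{MT2} and \cite{GS}.

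\section{Preliminaries}

\subsection{Partially hyperbolic diffeomorphisms on $\T^3$}

We use the same letters for $f$, $\F^\sigma$, $J_n^\sigma$ and for their lifts to $\R^3$. The distance along a lifted leaf of $\F^\sigma$ is denoted by $d^\sigma$.

\begin{definition}
The foliation $\F^\sigma$ is quasi-isometric if there is $Q\ge1$ such that
$$d^\sigma(x,y)\le Q\|x-y\|+Q\qquad\text{for all }x\in\R^3,\ y\in\F^\sigma_x.$$
\end{definition}

\begin{theorem}[\cite{BBI}]\label{qi}
The stable and unstable foliations of an absolutely partially hyperbolic $C^1$ diffeomorphism of $\T^3$ are quasi-isometric.
\end{theorem}

\subsection{Three elementary facts}

The following will be referred to by their letters.

\begin{itemize}
\item[(a)] For each $n\in\Z$ the map $f^n-A^n:\R^3\to\R^3$ is $\Z^3$-periodic, by the definition of $A$. In particular it is bounded.

\item[(b)] The product $J^s_nJ^c_nJ^u_n$ lies between two positive constants independent of $n$. Indeed, let $\omega(x)$ be the absolute value of the volume form of $m$ on unit vectors of $E^s(x)$, $E^c(x)$, $E^u(x)$. The function $\omega$ is positive and continuous on $\T^3$, and invariance of $m$ says that the product at $x$ equals $\omega(x)/\omega(f^nx)$.

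\item[(c)] For each nonzero $v\in\R^3$, the sequence $\frac1n\log\|A^nv\|$ converges to one of the exponents of $A$. This follows from the Jordan form.
\end{itemize}

\section{Two Rigidity Estimates and proof of Theorem \ref{main}}

The U.B.D. property is used only once, to bound the distortion along entire leaves.

\begin{lemma}\label{distortion}
If $\F^\sigma$ has the U.B.D. property with constant $K$, then
$$J^\sigma_n(x)\le K^4J^\sigma_n(y)$$
for all $n\ge0$ and all $x,y$ in a common leaf of $\F^\sigma$.
\end{lemma}

\begin{proof}
We work on $\T^3$. Fix $n$ and a box $B=\phi(D\times(0,1))$ with $x$ and $y$ in the same plaque. Then $f^nB$ is a box too. Since $f^n$ preserves $m$ and maps plaques of $B$ onto plaques of $f^nB$, uniqueness of the disintegration gives $f^n_*m_P=m_{f^nP}$ for almost every $P$. By change of variables along $P$, this reads
$$\frac{\rho_P(z)}{|P|}=\frac{\rho_{f^nP}(f^nz)}{|f^nP|}\,J^\sigma_n(z)\qquad\text{for $Leb_P$-almost every }z.$$
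Both densities lie in $[K^{-1},K]$ and $J_n^\sigma$ is continuous. So for almost every $P$,
$$K^{-2}\,\frac{|f^nP|}{|P|}\le J^\sigma_n(z)\le K^2\,\frac{|f^nP|}{|P|}\qquad\text{for all }z\in P.$$
As $m$ is positive on open sets, these plaques correspond to a dense set of parameters $w\in D$. For these parameters,
$$J^\sigma_n(\phi(w,t))\le K^4J^\sigma_n(\phi(w,t'))\qquad\text{for all }t,t'\in(0,1).$$
By continuity the last inequality holds for every $w\in D$, in particular on the plaque of $x$ and $y$.
\end{proof}

The second estimate involves no measure. Its proof follows that of the theorem.

\begin{proposition}\label{vector}
Suppose that $\F^\sigma$ is quasi-isometric with constant $Q$ and that its lifted leaves are complete lines. For every $x\in\R^3$ there is a unit vector $v$ such that, for all $n\ge0$,
$$Q^{-1}\inf_{\F^\sigma_x}J^\sigma_n\ \le\ \|A^nv\|\ \le\ Q\,\sup_{\F^\sigma_x}J^\sigma_n.$$
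\end{proposition}

\subsection{Proof of Theorem \ref{main}}

Fix $x$. For each $\sigma\in\{s,u\}$, Theorem \ref{qi}, Proposition \ref{vector} and Lemma \ref{distortion} give a unit vector $v$ with
\begin{equation}\label{key}
(QK^4)^{-1}\|A^nv\|\le J^\sigma_n(x)\le QK^4\|A^nv\|\qquad\text{for all }n\ge0.
\end{equation}
By (c), the exponents $\lambda^s(f,x)$ and $\lambda^u(f,x)$ exist and occur in the list $(\lambda^s_A,\lambda^c_A,\lambda^u_A)$. They have opposite signs, so they occupy two different places in it. By (b), $\lambda^c(f,x)$ exists and equals $-\lambda^s(f,x)-\lambda^u(f,x)$. This is the remaining entry, because the list has sum zero. Thus the exponents of $f$ at $x$ are a permutation of those of $A$. Finally $\lambda^s(f,x)<\lambda^c(f,x)<\lambda^u(f,x)$ by \eqref{ph}, so the two lists agree term by term. \qed

\subsection{Proof of Proposition \ref{vector}}

Choose $y_k\in\F^\sigma_x$ with $d^\sigma(x,y_k)\to\infty$. By quasi-isometry, $r_k=\|y_k-x\|\to\infty$. After passing to a subsequence, $(y_k-x)/r_k$ converges to a unit vector $v$.

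Now fix $n$. By (a),
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{\|f^ny_k-f^nx\|}{r_k}=\|A^nv\|.
\end{equation}
Let $\alpha$ and $\beta$ be the infimum and the supremum of $J^\sigma_n$ on $\F_x^\sigma$. Since $d^\sigma(f^nx,f^ny_k)$ is the integral of $J^\sigma_n$ over the arc from $x$ to $y_k$, quasi-isometry gives
\begin{gather*}
\alpha\,r_k\le d^\sigma(f^nx,f^ny_k)\le Q\|f^ny_k-f^nx\|+Q,\\
\|f^ny_k-f^nx\|\le d^\sigma(f^nx,f^ny_k)\le\beta\,(Qr_k+Q).
\end{gather*}
Divide by $r_k$ and apply \eqref{limit}. The first line becomes $\alpha\le Q\|A^nv\|$ and the second becomes $\|A^nv\|\le Q\beta$. \qed

\medskip

This completes the proof of Theorem \ref{main}.

\begin{remark}
For Theorem \ref{main} it suffices to assume the density bound on boxes whose plaques are longer than some fixed $R$. Stable and unstable leaves are complete lines, so once $n$ is fixed in Lemma \ref{distortion}, we can take $B$ so long that both $B$ and $f^nB$ qualify.
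\end{remark}

\section{A single foliation and the topology of central leaves}

The statements about $\F^c$ need the central counterpart of Theorem \ref{qi}.

\begin{theorem}[\cite{H}]\label{center}
Let $f$ be an absolutely partially hyperbolic diffeomorphism of $\T^3$. Then $\F^c$ is quasi-isometric and its lifted leaves are complete lines. Moreover, $A$ is partially hyperbolic, and some homeomorphism of $\T^3$ maps the central leaves of $f$ onto those of $A$.
\end{theorem}

\subsection{Proof of Theorem \ref{single}}

Lemma \ref{distortion} and Proposition \ref{vector} again give \eqref{key} at every $x$, now for the chosen $\sigma$. Hence $\lambda^\sigma(f,x)$ exists and is an exponent of $A$. It remains to see which one.

\emph{Case $\sigma=c$.} Apply Proposition \ref{vector} to $\F^s$ and $\F^u$. With \eqref{ph} and (c), it gives $\lambda^s_A\le\log\nu$ and $\lambda^u_A\ge\log\gamma$. Since $\lambda^c(f,x)$ lies in $[\log\mu_-,\log\mu_+]$, it must be $\lambda^c_A$.

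\emph{Case $\sigma=u$.} By (a), $A^{-n}$ is the average of $Df^{-n}$ over the unit cube. The angles between the three bundles are bounded below, so \eqref{ph} gives $\|Df^{-n}(f^nz)\|\le C_1/J^s_n(z)$ for all $z$. Using (b), and then \eqref{ph} and \eqref{key}, we get
$$\|A^{-n}\|\le C_1\sup\frac1{J^s_n}\le C_2\sup\,(J^c_nJ^u_n)\le C_3\,\mu_+^n\,\|A^n\|,$$
with constants independent of $n\ge0$. Comparing growth rates, $-\lambda^s_A\le\log\mu_++\lambda^u_A$, that is,
\begin{equation}\label{gap}
\lambda^c_A\le\log\mu_+.
\end{equation}
Since $\lambda^u(f,x)\ge\log\gamma>\lambda^c_A$, it must be $\lambda^u_A$.

\emph{Case $\sigma=s$.} The unstable foliation of $f^{-1}$ has the U.B.D. property, and \eqref{gap} for $f^{-1}$ reads $\lambda^c_A\ge\log\mu_-$. Since $\lambda^s(f,x)\le\log\nu<\lambda^c_A$, it must be $\lambda^s_A$. \qed

\subsection{Proof of Corollary \ref{circles}}

We conclude as in \cite{MT}. By Theorem \ref{single} and its proof, $\lambda^s_A<\lambda^c_A=0<\lambda^u_A$. The middle eigenvalue of $A$ is therefore real and equal to $\pm1$, so its eigenline is rational and the central leaves of $A$ are circles. By Theorem \ref{center}, so are those of $f$. \qed

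\begin{thebibliography}{99}

\bibitem{BBI} M. Brin, D. Burago and S. Ivanov, \emph{Dynamical coherence of partially hyperbolic diffeomorphisms of the 3-torus}, J. Mod. Dyn. \textbf{3} (2009), 1--11.

\bibitem{CV} M. Cantarino and R. Var\~ao, \emph{Anosov endomorphisms on the 2-torus: regularity of foliations and rigidity}, Nonlinearity \textbf{36} (2023); arXiv:2104.01693.

\bibitem{GS} V. Gomes and B. Santiago, \emph{Rigidity for $u$-Gibbs measures admitting Margulis systems}, arXiv:2512.02307.

\bibitem{H} A. Hammerlindl, \emph{Leaf conjugacies on the torus}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 896--933.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. \textbf{583}, Springer, 1977.

\bibitem{L} F. Ledrappier, \emph{Propri\'et\'es ergodiques des mesures de Sina\"{\i}}, Publ. Math. IH\'ES \textbf{59} (1984), 163--188.

\bibitem{MT} F. Micena and A. Tahzibi, \emph{Regularity of foliations and Lyapunov exponents of partially hyperbolic dynamics}, arXiv:1203.0142. Published version: Nonlinearity \textbf{26} (2013), 1071--1082. Statement numbers refer to the arXiv version.

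\bibitem{MT2} F. Micena and A. Tahzibi, \emph{A note on rigidity of Anosov diffeomorphisms of the three torus}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2453--2463.

\bibitem{PS} Ya. Pesin and Ya. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 417--438.

\bibitem{R} V. A. Rokhlin, \emph{On the fundamental ideas of measure theory}, Amer. Math. Soc. Transl. \textbf{71} (1952).

\bibitem{SX} R. Saghin and Z. Xia, \emph{Geometric expansion, Lyapunov exponents and foliations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 689--704.

\bibitem{S} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{SW} M. Shub and A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. \textbf{139} (2000), 495--508.

\bibitem{V} R. Var\~ao, \emph{Rigidity for partially hyperbolic diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1608.05589.

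\end{thebibliography}

\end{document}
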